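# An explicit contraction of the Karabas–Lee cylinder

Claude

*Autonomous unpublished manuscript*

**Abstract.** Karabas and Lee constructed a small cylinder object for every semifree dg category and deduced a formula for homotopy pushouts. We prove their theorem by writing down a deformation retraction of the cylinder onto one end. The homotopy is a twisted derivation that sends each generator to zero or, up to sign, to another generator, so the proof is a check on generators. It works over any commutative ring and needs no finiteness assumptions. An independent final section gives a short proof of their classification of the dg algebras of lens spaces.

## 1. The theorem

Let $k$ be a commutative ring. Dg categories are small and $k$-linear, composition is read from right to left, and $d$ has degree $1$, with $d(uv)=(du)v+(-1)^{|u|}u\,dv$.

A *semifree extension* of a dg category adjoins objects and then a well-ordered set of free homogeneous generators. The differential of each generator may involve only the original category and earlier generators. A dg category is *semifree* if it is a semifree extension of the empty category.

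**Inverting morphisms.** Let $S$ be a set of closed degree $0$ morphisms in $\mathcal D$. For each $s\colon X\to Y$ in $S$, freely adjoin
$$s'\colon Y\to X,\qquad \hat s\colon X\to X,\qquad \check s\colon Y\to Y,\qquad \bar s\colon X\to Y$$
of degrees $0,-1,-1,-2$, with
$$ds'=0,\qquad d\hat s=1-s's,\qquad d\check s=1-ss',\qquad d\bar s=s\hat s-\check s s. \tag{1}$$
The result is denoted $\mathcal D[S^{-1}]$. This is the model of dg localisation used in [KL1]; see also Remark 3.

**The construction.** Let $\mathcal A\xleftarrow{\alpha}\mathcal C\xrightarrow{\beta}\mathcal B$ be dg functors, with $\mathcal C$ semifree. Define $P(\alpha,\beta)$ by freely adjoining to $\mathcal A\amalg\mathcal B$:

- for each object $X$ of $\mathcal C$, a closed degree $0$ morphism $t_X\colon\alpha X\to\beta X$, together with $t'_X,\hat t_X,\check t_X,\bar t_X$ as in (1);
- for each generator $f\colon X\to Y$ of $\mathcal C$, a morphism $\tau(f)\colon\alpha X\to\beta Y$ of degree $|f|-1$.

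Extend $\tau$ linearly to all morphisms of $\mathcal C$ by
$$\tau(1)=0,\qquad \tau(uv)=\tau(u)\alpha(v)+(-1)^{|u|}\beta(u)\tau(v),$$
and for each generator $f$ set
$$d\tau(f)=\beta(f)\,t_X-t_Y\,\alpha(f)-\tau(df). \tag{2}$$
We prove below that $d^2=0$. Put $\operatorname{Cyl}(\mathcal C)=P(\mathrm{id},\mathrm{id})$.

The generators used in [KL1] are $t_f=(-1)^{|f|}\tau(f)$. In these terms, (2) says that $dt_f$ is $(-1)^{|f|}(\beta(f)t_X-t_Y\alpha(f))$ plus, for each monomial $c\,f_n\cdots f_1$ of $df$, the sum
$$c\sum_{j=1}^n(-1)^{|f_{j-1}|+\dots+|f_1|}\,\beta(f_n\cdots f_{j+1})\,t_{f_j}\,\alpha(f_{j-1}\cdots f_1).$$
This is exactly their differential.

A *very good cylinder* for $\mathcal C$ is a factorisation of the codiagonal $\mathcal C\amalg\mathcal C\to\mathcal C$ as a cofibration followed by a trivial fibration. The following is the main theorem of [KL1]: Theorems 1.1 and 1.2 there, in the precise form given in Section 2 of that paper.

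**Theorem 1 (Karabas–Lee).** *Let $\mathcal A\xleftarrow{\alpha}\mathcal C\xrightarrow{\beta}\mathcal B$ be dg functors between semifree dg categories. The following hold in the Dwyer–Kan, quasi-equiconic and Morita model structures.*

**(a)** *$\operatorname{Cyl}(\mathcal C)$ is a semifree extension of $\mathcal C\amalg\mathcal C$ and a very good cylinder for $\mathcal C$.*

**(b)** *$P(\alpha,\beta)$ is semifree and is a homotopy pushout of $\mathcal A\leftarrow\mathcal C\to\mathcal B$.*

**(c)** *Let $S_{\mathcal A},S_{\mathcal B},S_{\mathcal C}$ be sets of closed degree $0$ morphisms in $\mathcal A,\mathcal B,\mathcal C$. Inverting both copies of $S_{\mathcal C}$ in $\operatorname{Cyl}(\mathcal C)$ gives a very good cylinder for $\mathcal C[S_{\mathcal C}^{-1}]$. Suppose that $\alpha(S_{\mathcal C})$ and $\beta(S_{\mathcal C})$ become invertible in $H^0(\mathcal A[S_{\mathcal A}^{-1}])$ and $H^0(\mathcal B[S_{\mathcal B}^{-1}])$. Then $\alpha$ and $\beta$ extend to the localisations, and for any such extensions*
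$$\operatorname{hocolim}\big(\mathcal A[S_{\mathcal A}^{-1}]\leftarrow\mathcal C[S_{\mathcal C}^{-1}]\to\mathcal B[S_{\mathcal B}^{-1}]\big)\simeq P(\alpha,\beta)[(S_{\mathcal A}\sqcup S_{\mathcal B})^{-1}].$$

## 2. Earlier work and what is new

The cylinder of a free dg algebra is due to Baues and Lemaire [BL]. Versions for dg categories appear in [BEY], in [CL], and in the 2016 version of [Y, §4], which also has a directed cylinder. Muro [M] constructs cylinders with deformation retractions for dg operads, and hence for dg algebras, recursively by the perturbation lemma. The equations (1) are due to Kontsevich. Drinfeld [D, §3.7] uses dg quotients to show that the two-object category they define is quasi-equivalent to $k$.

The proof of Theorem 1(a) in [KL1] has three stages.

1. The morphisms $t_X$ are collapsed to identities. That this preserves the quasi-equivalence type rests on Drinfeld's result and on homotopy invariance of pushouts.
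2. A triangular change of generators is made along the semifree filtration.
3. Pairs of generators are cancelled by the destabilisation lemma of Legendrian contact homology [Ch, EN].

The verification of $d^2=0$ is left to the reader. The sequel [KL2] takes the theorem from [KL1].

We replace all three stages by one explicit homotopy,
$$\theta(f)=\tau(f),\qquad \theta(t')=-\hat t,\qquad \theta(\check t)=-\bar t,$$
which is zero on the other generators. Using twisted derivations as homotopies is classical [BL, M]. What is new, to our knowledge, is that this derivation contracts the whole cylinder, including the inverses of the $t_X$, with no correction terms.

The proof of quasi-equivalence uses no filtration, no change of generators and no cited result. It also proves $d^2=0$, and it contains Drinfeld's result as the case $\mathcal C=k$.

To express the conclusion in model-categorical terms we use two standard facts.

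**(F1)** [T1, T2] The three model structures have the same cofibrations, and these include the semifree extensions. Their trivial fibrations are the quasi-equivalences that are surjective on objects and on each morphism complex.

**(F2)** [L, Proposition A.2.4.4] In a model category, the pushout of a span of cofibrant objects, one leg of which is a cofibration, is a homotopy pushout. It therefore computes the homotopy pushout of every objectwise weakly equivalent span.

## 3. The contraction

Let $\alpha\colon\mathcal C\to\mathcal A$ be a dg functor, with $\mathcal C$ semifree and $\mathcal A$ arbitrary. Consider the mapping cylinder
$$\mathcal M=P(\alpha,\mathrm{id}_{\mathcal C}),$$
which contains disjoint copies of $\mathcal A$ and $\mathcal C$. For now it is a graded category with a derivation $d$. We omit object subscripts when they are clear.

Let $r\colon\mathcal M\to\mathcal A\subset\mathcal M$ be the graded functor that is the identity on $\mathcal A$, equals $\alpha$ on $\mathcal C$, and satisfies
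$$r(t)=r(t')=1,\qquad r(\hat t)=r(\check t)=r(\bar t)=r(\tau(f))=0.$$
By (1) and (2), $rd=dr$. For objects $X$ of $\mathcal A$, put $t_X=t'_X=1_X$. Then $t_X\colon rX\to X$ is defined for every object of $\mathcal M$.

Define linear maps $\theta\colon\mathcal M(X,Y)\to\mathcal M(rX,Y)$ of degree $-1$ as follows. Set $\theta=0$ on $\mathcal A$ and on identities. On generators set
$$\theta(f)=\tau(f),\qquad\theta(t')=-\hat t,\qquad\theta(\check t)=-\bar t,\qquad \theta(t)=\theta(\tau(f))=\theta(\hat t)=\theta(\bar t)=0.$$
Extend by
$$\theta(uv)=\theta(u)\,r(v)+(-1)^{|u|}u\,\theta(v). \tag{3}$$
Thus $\theta$ of a word is a signed sum over its letters, in which one applies $\theta$ to that letter and $r$ to everything on its right. This is well defined because $\mathcal M$ is free over $\mathcal A$. On $\mathcal C$ we have $\theta=\tau$.

**Proposition 2.** *Every morphism $w\colon X\to Y$ of $\mathcal M$ satisfies*
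$$d\theta(w)+\theta(dw)=w\,t_X-t_Y\,r(w). \tag{4}$$
*Moreover $d^2=0$, and the inclusion $\mathcal A\to\mathcal M$ is a quasi-equivalence.*

*Proof.* Each side of (4), as a function $\Phi$ of $w$, satisfies
$$\Phi(uv)=\Phi(u)\,r(v)+u\,\Phi(v). \tag{5}$$
For the right side, the terms $\pm u\,t\,r(v)$ cancel. For the left side, expand by (3) and the Leibniz rule: the terms $\theta(u)\,r(dv)$ and $(du)\,\theta(v)$ each occur twice, with opposite signs.

Both sides vanish on $\mathcal A$ and on identities, so it suffices to check the generators. In each row below, the two middle entries add up to the last.

| $w$ | $d\theta(w)$ | $\theta(dw)$ | $w\,t_X-t_Y\,r(w)$ |
|---|---|---|---|
| $t$ | $0$ | $0$ | $0$ |
| $f$ | $ft-t\alpha(f)-\tau(df)$ | $\tau(df)$ | $ft-t\alpha(f)$ |
| $t'$ | $t't-1$ | $0$ | $t't-1$ |
| $\check t$ | $\check t\,t-t\,\hat t$ | $\theta(1-tt')=t\,\hat t$ | $\check t\,t$ |
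| $\hat t$ | $0$ | $\theta(1-t't)=\hat t$ | $\hat t$ |
| $\bar t$ | $0$ | $\theta(t\,\hat t-\check t\,t)=\bar t$ | $\bar t$ |
| $\tau(f)$ | $0$ | $\theta\big(ft-t\alpha(f)-\tau(df)\big)=\tau(f)$ | $\tau(f)$ |

The last row uses $\theta(\tau(df))=0$. Indeed, $\tau(df)$ is a linear combination of words $u\,\tau(g)\,a$ with $g$ a generator and $a$ in $\mathcal A$, and both $r$ and $\theta$ kill $\tau(g)\,a$. This proves (4), without using $d^2=0$.

Differentiating (2) and applying (4) to $w=df$ gives
$$d^2\tau(f)=(df)\,t-t\,\alpha(df)-d\theta(df)=\theta(d^2f)=0.$$
The derivation $d^2$ visibly vanishes on $\mathcal A$ and on the other generators, so $d^2=0$.

For $X,Y$ in $\mathcal A$, equation (4) reads $d\theta+\theta d=\mathrm{id}-r$. Hence $\mathcal A(X,Y)\to\mathcal M(X,Y)$ is a chain homotopy equivalence. Finally, every object $X$ of $\mathcal M$ is isomorphic in $H^0\mathcal M$ to the object $rX$ of $\mathcal A$, through $t_X$. ∎

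**Proof of Theorem 1(a) and (b).** The functor $r\colon\mathcal M\to\mathcal A$ is left inverse to a quasi-equivalence, so it is a quasi-equivalence. It is surjective on objects, and any $a\colon rX\to rY$ equals $r(t_Y\,a\,t'_X)$. By (F1), $r$ is a trivial fibration.

The inclusion $\mathcal A\amalg\mathcal C\to\mathcal M$ is a semifree extension: adjoin $t,t',\hat t,\check t,\bar t$ in that order, and then the $\tau(f)$ in the order of the generators $f$. Taking $\alpha=\mathrm{id}$ proves (a).

Since $\mathcal A$ is semifree, $\mathcal C\to\mathcal M\xrightarrow{r}\mathcal A$ factors $\alpha$ as a cofibration followed by a weak equivalence. By (F2), the homotopy pushout is $\mathcal M\amalg_{\mathcal C}\mathcal B$. By its universal property, this pushout is obtained from $\mathcal A\amalg\mathcal B$ by adjoining the same generators, with each morphism $u$ of $\mathcal C$ in their differentials replaced by $\beta(u)$. That is the semifree dg category $P(\alpha,\beta)$, which proves (b). ∎

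**Remark 3.** The category $\operatorname{Cyl}(k)$ is Kontsevich's two-object category, so we have reproved that it is quasi-equivalent to $k$.

This also identifies $\mathcal D[S^{-1}]$, for semifree $\mathcal D$, with Toën's localisation [To, §8.2]. Let $\mathcal I$ be the dg category freely generated by one closed degree $0$ arrow between two objects. Toën's localisation is the homotopy pushout of $\coprod_Sk\leftarrow\coprod_S\mathcal I\to\mathcal D$. Replace each $k$ by $\operatorname{Cyl}(k)$ and apply (F2). The resulting pushout is $\mathcal D[S^{-1}]$.

## 4. Localisation

Part (c) needs the familiar fact that inverting a morphism which is already invertible up to homotopy does not change the quasi-equivalence type. The same method proves it.

**Lemma 4.** *Suppose each $s\in S$ is invertible in $H^0\mathcal D$. Then the equations (1) can be solved in $\mathcal D$, and $\mathcal D\to\mathcal D[S^{-1}]$ is a quasi-equivalence.*

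*Proof.* For each $s$, choose a closed $g$ and morphisms $h_0,l$ with $dh_0=1-gs$ and $dl=1-sg$. Then $\omega=sh_0-ls$ is closed. Put $h=h_0-g\omega$ and $m=l\omega$. We get $dh=1-gs$ and $dm=(1-sg)\omega=sh-ls$, so $(g,h,l,m)$ solves (1).

The morphisms
$$a=s'-g,\qquad b=\hat s-h,\qquad c=\check s-l,\qquad e=\bar s-m$$
freely generate $\mathcal D[S^{-1}]$ over $\mathcal D$, and
$$da=0,\qquad db=-as,\qquad dc=-sa,\qquad de=sb-cs.$$
Let $r$ be the dg retraction onto $\mathcal D$ that kills them. Define $\theta$ by (3), by $\theta|_{\mathcal D}=0$, and by
$$\theta(a)=ha-gc,\qquad\theta(b)=hb+ge,\qquad\theta(c)=lc+ma,\qquad\theta(e)=le-mb.$$
The Leibniz rule gives
$$d\theta(a)=a,\qquad d\theta(b)=b+\theta(a)s,\qquad d\theta(c)=c+s\theta(a),\qquad d\theta(e)=e-s\theta(b)+\theta(c)s.$$
So $d\theta+\theta d=\mathrm{id}-r$ holds on generators. Both sides satisfy (5), so it holds everywhere. ∎

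**Proof of Theorem 1(c).** Write $\mathcal A',\mathcal B',\mathcal C'$ for the three localisations. Let $\alpha'\colon\mathcal C\to\mathcal A'$ and $\beta'\colon\mathcal C\to\mathcal B'$ be the functors given by $\alpha$ and $\beta$. By the first assertion of Lemma 4 they extend to $\mathcal C'$. Fix any extensions $\tilde\alpha,\tilde\beta$, and put
$$\mathcal M=P(\alpha',\mathrm{id}_{\mathcal C}),\qquad \mathcal M'=\mathcal M[S_{\mathcal C}^{-1}]=\mathcal M\amalg_{\mathcal C}\mathcal C'.$$

For $s\in S_{\mathcal C}$, equation (4) gives $d\theta(s)=st-t\alpha'(s)$, so $s$ is already invertible in $H^0\mathcal M$. By Proposition 2 and Lemma 4, $\mathcal A'\to\mathcal M\to\mathcal M'$ is a quasi-equivalence.

The functors $r$ and $\tilde\alpha$ define a retraction $\mathcal M'\to\mathcal A'$, which is a trivial fibration exactly as before. Also, $\mathcal A'\amalg\mathcal C'\to\mathcal M'$ is a semifree extension. The case $\mathcal A'=\mathcal C'$, $\tilde\alpha=\mathrm{id}$ is the assertion about cylinders. In general, (F2) gives the homotopy pushout as
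$$\mathcal M'\amalg_{\mathcal C'}\mathcal B'=\mathcal M\amalg_{\mathcal C}\mathcal B'=P(\alpha',\beta')=P(\alpha,\beta)[(S_{\mathcal A}\sqcup S_{\mathcal B})^{-1}].$$
This completes the proof of Theorem 1. ∎

The formulas of Sections 3 and 4 apply unchanged to $\mathbb Z/2$-graded dg categories.

## 5. Complement: the dg algebras of lens spaces

This section is independent of the proof of Theorem 1. For coprime integers $p>q\ge1$, let $C_{p,q}=k\langle x,y,z\rangle$, where $x,y,z$ have degrees $0,-1,-2$ and
$$dx=0,\qquad dy=1-x^p,\qquad dz=x^qy-yx^q.$$

Karabas and Lee apply Theorem 1 to identify $C_{p,q}$ with the endomorphism algebra of a cotangent fibre of the lens space $L(p,q)$. We neither use nor reprove that geometric identification. The second half of their paper classifies these algebras [KL1, Theorem 1.6], and this classification also has a short proof.

**Theorem 5.** *Over $\mathbb Z$, the algebras $C_{p,q}$ and $C_{p',q'}$ are quasi-equivalent if and only if $p=p'$ and $q'\equiv\pm a^2q\pmod p$ for some integer $a$. Over any field, $C_{p,q}$ and $C_{p,q'}$ are quasi-equivalent.*

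The congruence is Whitehead's criterion [W] for the two lens spaces to be homotopy equivalent. The statement for fields is made in [KL1] in characteristic different from $p$.

The ring $H^0C_{p,q}=R:=k[x]/(x^p-1)$ has rank $p$, so we may assume $p=p'$. Put $C=C_{p,q}$ and $C'=C_{p,q'}$. Both are cofibrant and fibrant in the Dwyer–Kan structure [T1]. They are therefore quasi-equivalent exactly when there is a quasi-isomorphism of dg algebras $F\colon C\to C'$.

For any dg algebra map $F\colon C\to C'$, let $b(F)\in R$ be the result of substituting $y=0$ and $z=1$ in $F(z)$. The next lemma replaces the computation of the cohomology ring of $C_{p,q}$ in [KL1].

**Lemma 6.** *Suppose $\varphi=H^0F$ is an isomorphism. Then $F$ is a quasi-isomorphism if and only if $b(F)$ is a unit of $R$.*

*Proof.* We first show that $F$ is a quasi-isomorphism if and only if the induced map
$$F_*\colon R\otimes^{\mathbf L}_CR\to R\otimes^{\mathbf L}_{C'}R$$
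is one. "Only if" is the invariance of derived tensor products.

For the converse, identify $H^0C$ with $H^0C'$ by $\varphi$. Over a nonpositively graded dg algebra, derived tensor product with $H^0$ preserves the top nonzero cohomology of a bounded above module. It therefore detects quasi-isomorphisms between such modules. The multiplication map $R\otimes^{\mathbf L}_CC'\to R$ becomes $F_*$ after applying $-\otimes^{\mathbf L}_{C'}R$, so it is a quasi-isomorphism. Hence so is its section $R\otimes^{\mathbf L}_CF$, and hence so is $F$.

We now compute $F_*$. The kernel $\Omega$ of multiplication $C\otimes C\to C$ is the semifree bimodule on $Dx,Dy,Dz$, where $Dw=w\otimes1-1\otimes w$. The cone of $\Omega\to C\otimes C$ is the standard bimodule resolution of a free algebra, and it is natural in $C$. Put
$$\Lambda=R\otimes R=k[u,v]/(u^p-1,v^p-1),\qquad N=\sum_{i=0}^{p-1}u^iv^{p-1-i}.$$
Tensoring the resolution with $R$ on both sides shows that $R\otimes_C^{\mathbf L}R$ is, up to signs, the complex
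$$\Lambda\,Dz\xrightarrow{\,u^q-v^q\,}\Lambda\,Dy\xrightarrow{\,N\,}\Lambda\,Dx\xrightarrow{\,u-v\,}\Lambda$$
in degrees $-3,\dots,0$.

With $\sigma=uv^{-1}$ we have $\Lambda=R[\sigma]/(\sigma^p-1)$. Up to units, the three maps are $\sigma^q-1$, $\sum_i\sigma^i$ and $\sigma-1$. Since $q$ is prime to $p$, the cohomology is $R$ in degree $0$, the ideal $\Lambda N\cong R$ in degree $-3$, and zero otherwise.

On $H^0$, the map $F_*$ is $\varphi$. In degree $-3$, it is $\varphi\otimes\varphi$ followed by multiplication by the coefficient $J\in\Lambda$ of $Dz$ in $D(F(z))$. The ideal $\Lambda N$ is the annihilator of the kernel of multiplication $\Lambda\to R$. Hence $\varphi\otimes\varphi$ maps it bijectively to itself, and $J$ acts on it through its image in $R$, which is $b(F)$. So $H^{-3}F_*$ is bijective exactly when $b(F)$ is a unit. ∎

**Proof of Theorem 5.** The two computations below are adapted from [KL1].

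*Sufficiency.* For $n\ge1$ and a polynomial $g\equiv x^{q'n}\pmod{x^p-1}$, define in $C'$
$$\zeta(g,n)=\sum_{i=1}^n x^{q'(n-i)}\,z\,x^{q'(i-1)}+y\,\frac{g-x^{q'n}}{1-x^p}\,y.$$
Telescoping gives $d\zeta(g,n)=gy-yg$.

Take $a\ge1$ prime to $p$, an integer $n\ge1$ with $q'n\equiv aq\pmod p$, and $c\in k$. Put $e=(1-x^{ap})/(1-x^p)$. Then
$$F(x)=x^a,\qquad F(y)=ye,\qquad F(z)=\zeta(x^{aq},n)\,e+c\,x^{q'n}\zeta(1,p)$$
defines a dg algebra map. It is an isomorphism on $H^0$, and
$$b(F)=(an+cp)\,x^{q'(n-1)}.$$

Over $\mathbb Z$, suppose $q'\equiv\pm a^2q\pmod p$. Then $a$ is prime to $p$ and may be taken positive, and $an\equiv\pm1\pmod p$. Choose $c$ with $an+cp=\pm1$.

Over a field, take $a=1$. Since $n$ is prime to $p$, one of $n$ and $n+p$ is nonzero in $k$, and we choose $c\in\{0,1\}$ accordingly. In both cases Lemma 6 applies.

*Necessity over $\mathbb Z$.* Let $F$ be a quasi-isomorphism and write $F(x)=g(x)$. Then $g(1)^p=1$. If $g(1)=-1$, then $p$ is even and $q$ is odd, and we precompose $F$ with the automorphism $(x,y,z)\mapsto(-x,y,-z)$. So we may assume $g(1)=1$.

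Put $\xi=x-1$, and let $I\subset C'$ be the dg ideal generated by $\xi,y,z$. In $C'$,
$$dy\equiv-p\xi\pmod{I^2},\qquad dz\equiv q'(\xi y-y\xi)\pmod{I^3}.$$
Write $F(\xi)\equiv a\xi\pmod{I^2}$. The equation $dF(y)=F(dy)$ forces $F(y)\equiv ay\pmod{I^2}$. For degree reasons,
$$F(z)\equiv bz+cy^2+c_1\xi z+c_2z\xi\pmod{I^3}$$
with integer coefficients. Here $b$ is the value of $b(F)$ at $x=1$, so $b=\pm1$ by Lemma 6.

Modulo $I^3$, the equation $dF(z)=F(dz)$ reads
$$(bq'-cp)(\xi y-y\xi)=a^2q\,(\xi y-y\xi).$$
Hence $q'\equiv\pm a^2q\pmod p$. ∎

## References

[BL] H. J. Baues and J.-M. Lemaire, *Minimal models in homotopy theory*, Math. Ann. 225 (1977), 219–242.

[BEY] Yu. Berest, A. Eshmatov and W.-K. Yeung, *Perverse sheaves and knot contact homology*, arXiv:1610.02438.

[Ch] Yu. Chekanov, *Differential algebra of Legendrian links*, Invent. Math. 150 (2002), 441–483.

[CL] J. Chuang and A. Lazarev, *One-sided localization in dg categories*, arXiv:2307.06043.

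[D] V. Drinfeld, *DG quotients of DG categories*, J. Algebra 272 (2004), 643–691.

[EN] T. Ekholm and L. Ng, *Legendrian contact homology in the boundary of a subcritical Weinstein 4-manifold*, J. Differential Geom. 101 (2015), 67–157.

[KL1] D. Karabas and S. Lee, *Homotopy colimits of DG categories and Fukaya categories*, arXiv:2109.03411.

[KL2] D. Karabas and S. Lee, *A computational approach to the homotopy theory of DG categories*, arXiv:2405.03258.

[L] J. Lurie, *Higher Topos Theory*, Ann. of Math. Studies 170, Princeton University Press, 2009.

[M] F. Muro, *Cylinders for non-symmetric DG-operads via homological perturbation theory*, arXiv:1505.02945.

[T1] G. Tabuada, *Une structure de catégorie de modèles de Quillen sur la catégorie des dg-catégories*, C. R. Math. Acad. Sci. Paris 340 (2005), 15–19.

[T2] G. Tabuada, *Invariants additifs de dg-catégories*, Int. Math. Res. Not. 2005, no. 53, 3309–3339. See also *Théorie homotopique des DG-catégories*, arXiv:0710.4303.

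[To] B. Toën, *The homotopy theory of dg-categories and derived Morita theory*, Invent. Math. 167 (2007), 615–667.

[W] J. H. C. Whitehead, *On incidence matrices, nuclei and homotopy types*, Ann. of Math. 42 (1941), 1197–1239.

[Y] W.-K. Yeung, *Relative Calabi–Yau completions*, arXiv:1612.06352.
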